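\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bbm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\slim}{s-lim}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\ov}{\overline}
\newcommand{\z}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\PP}{\mathbb P}
\newcommand{\Om}{\boldsymbol\Omega}
\newcommand{\mm}{\mathbf m}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

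\title[Toeplitz operators of finite multiplicity]{Scattering theory for Toeplitz operators of finite spectral multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution $\exp(-iTt)f$ for bounded self-adjoint Toeplitz operators $T$ whose spectral multiplicity is finite almost everywhere. All symbols of bounded variation are included. The wave operators comparing $T$ with multiplication by its symbol always exist. Every jump of the symbol creates a further channel, described by a modified wave operator, and we find a necessary and sufficient condition for the modification to be superfluous. These channels are asymptotically complete if and only if the symbol maps null sets to null sets. Otherwise a third, \emph{singular}, channel appears. In particular, the wave operators exist and are complete for all absolutely continuous symbols. For every modulus of continuity weaker than the Lipschitz one, they may fail to exist.
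\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notions}
Let $\omega$ be a bounded real function on the unit circle $\TT$ which is not a.e.\ constant, and let $\PP$ be the orthogonal projection of $L^2(\TT)$ onto the Hardy space $\HH$. We compare the Toeplitz operator
\[
Tf=T(\omega)f=\PP(\omega f),\qquad f\in\HH,
\]
with the operator $\Om$ of multiplication by $\omega$ on $L^2(\TT)$.

By a theorem of M.~Rosenblum \cite{Ros1}, $T$ is absolutely continuous. Its spectrum is the interval $[\gamma_1,\gamma_2]$, where $\gamma_1=\operatorname{ess\,inf}\omega$ and $\gamma_2=\operatorname{ess\,sup}\omega$. The spectral multiplicity was found by R.~S.~Ismagilov \cite{Ism} and Rosenblum \cite{Ros3} in terms of the sets
\[
\Gamma(\lambda)=\{\z\in\TT:\omega(\z)<\lambda\}.
\]
For a.e.\ $\lambda\in(\gamma_1,\gamma_2)$, it equals $m<\infty$ if $\Gamma(\lambda)$ is, up to a null set, a union of $m$ arcs with disjoint closures, and it is infinite otherwise.

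We are interested in the behaviour of $e^{-iTt}f$ as $t\to\pm\infty$. It is described by wave operators
\[
W_\pm(B,A;J)=\slim_{t\to\pm\infty}e^{iBt}Je^{-iAt}P_A^{\rm(ac)},
\]
where $P_A^{\rm(ac)}$ is the projection onto the absolutely continuous subspace of $A$. We omit $J$ when it is the identity. See \cite{Yaf} for the general theory.

\subsection{Piecewise smooth symbols}
Scattering theory for Toeplitz operators was constructed by A.~V.~Sobolev and D.~Yafaev \cite{SY}. Let ${\sf S}^{(\pm)}$ be the set of points $\eta$ where the one-sided limits of $\omega$ exist and $\pm(\omega(\eta-0)-\omega(\eta+0))>0$. For such $\eta$, let $T_\eta=T(\omega_\eta)$, where $\omega_\eta$ is a step function with exactly two jumps and $\omega_\eta(\eta\pm0)=\omega(\eta\pm0)$.

The main theorem of \cite{SY} (Theorem~5.9 of the arXiv version) has two hypotheses. First, $\omega$ belongs to the Sobolev class $\mathbb W^{2,1}_{\rm loc}$ outside a finite set, at whose points it has one-sided limits. Second, at every jump
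\begin{equation}\label{eq:log}
\omega(\z)-\omega(\eta\pm0)=O\big(|\ln|\z-\eta||^{-\rho}\big),\quad \z\to\eta\pm0,\quad\text{with }\rho>3/2.
\end{equation}
Its conclusion is that the wave operators below exist and are asymptotically complete:
\begin{equation}\label{eq:AC}
\Ran W_\pm(T,\Om;\PP)\oplus\bigoplus_{\eta\in{\sf S}^{(\pm)}}\Ran W_\pm(T,T_\eta)=\HH .
\end{equation}
The first summand is called the \emph{thick} channel, and the others are called \emph{thin}. Symbols in the Besov class $\mathbb B^1_{11}$ are also treated in \cite{SY}. We know of no later weakening of these hypotheses.

\subsection{Scattering without smoothness}
Our only assumption in the main result, Theorem~\ref{main}, is that the spectral multiplicity of $T$ is finite almost everywhere. It need not be bounded. This class contains the symbols of \cite{SY} and all symbols of bounded variation, and it allows a dense set of jumps. For this class we prove the following.

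\begin{enumerate}[\rm(i)]
\item The wave operators $W_\pm(T,\Om;\PP)$ always exist.

\item Every jump produces a channel, which is the range of an explicit modified wave operator. The ordinary wave operator $W_\pm(T,T_\eta)$ exists \emph{if and only if} each of the two functions $\omega(\eta e^{\pm iy})-\omega(\eta\pm0)$ is square integrable near $y=0$ with respect to $dy/y$ and has an integral with respect to $dy/y$ that converges in density (Condition~\ref{J}). In particular, \eqref{eq:log} suffices for $\rho>1$, but not for $\rho=1$.

\item The thick and thin channels exhaust $\HH$ for both signs of $t$ \emph{if and only if} $\omega$ has Luzin's property, that is, it maps null sets to null sets. For symbols of bounded variation this means that $d\omega$ has no singular continuous part.

\item The remaining states form a \emph{singular} channel. These are the $f$ for which the probability distribution $|e^{-iTt}f|^2d\mm$ tends to a singular continuous measure.
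\end{enumerate}

Thus we determine exactly which operators of finite multiplicity satisfy \eqref{eq:AC}. Statement (ii) in fact holds at a jump of any bounded symbol, and (i) holds for every a.e.\ differentiable symbol.

One might hope that (i) is true for all continuous symbols. It is not. Theorem~\ref{sharp} shows that the wave operators exist for all symbols with a given modulus of continuity only if this modulus is the Lipschitz one. Two questions are left open. We give no simpler model evolution for the singular channel, and we do not characterize the symbols of infinite multiplicity that satisfy \eqref{eq:AC}.

\subsection{Analytic background}
The proofs in \cite{SY} use the trace class method, Cook's criterion and a count of multiplicities. We use instead three ingredients, all based on the explicit formula for the resolvent of $T$.

\begin{enumerate}[\rm(i)]
\item The limits $Z_\pm$ of $e^{iTt}Se^{-iTt}$, where $S$ is the shift, are unitary operators. We compute them in Rosenblum's spectral representation. The three types of channels turn out to be the absolutely continuous, point and singular continuous subspaces of $Z_\pm$. Limits of this kind are the ``symbols'' of D.~Xia \cite{Xia} and of R.~W.~Carey and J.~D.~Pincus \cite{CP}. Proving completeness through an asymptotic observable is a standard idea of many-particle scattering \cite{DG}.

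\item For the thick channel, the Abel means of $e^{i\Om t}e^{-iTt}$ can be evaluated pointwise. Their convergence reduces to that of a singular integral of Calder\'on's type. A Tauberian argument then yields the strong limits.

\item Near a jump we find the asymptotics of the eigenfunctions of $T$. It provides a time-independent modifier in the sense of H.~Isozaki and H.~Kitada \cite{IK}.
\end{enumerate}

\subsection{Related problems}
In the variable $s=-\ln|\z-\eta|$, a jump behaves like a one-dimensional scattering problem with potential $\omega-\omega(\eta\pm0)$. Condition~\ref{J} resembles the hypotheses used for Schr\"odinger and Dirac operators with slowly decaying potentials by M.~Christ and A.~Kiselev \cite{CK}, S.~Denisov \cite{Den} and R.~Bessonov \cite{Bes}; see also \cite{DY} for Jacobi matrices. Multichannel scattering for Hankel operators with piecewise continuous symbols was studied by A.~Pushnitski and D.~Yafaev \cite{PY}. We do not use the results of these papers.

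\subsection{Structure of the paper}
Section~2 contains the spectral representation of $T$ and the construction of $Z_\pm$. The thick channel is studied in Section~3, and the jumps in Section~4. Up to that point the symbol is an arbitrary bounded real function. The main result and the examples are in Section~5.

\subsection{Notation}
We fix a bounded Borel representative of $\omega$, put $w(x)=\omega(e^{ix})$, and identify $x$ with $\z=e^{ix}$. The normalized measure on $\TT$ is $d\mm=dx/2\pi$, and $|\cdot|$ is the Lebesgue measure on $\RR$. We write $R(\lambda)=(T-\lambda)^{-1}$, and $E$ is the spectral measure of $T$. For $z,u$ in the unit disk $\mathbb D$,
\[
H(z)=\frac{1+z}{1-z},\qquad K_u(z)=\frac1{1-\bar uz}.
\]
Replacing $\omega$ by $-\omega$ reverses time. We therefore give the proofs for $t\to+\infty$. Objects labelled by ``$-$'' are obtained by this replacement.

\section{Spectral analysis and asymptotic position}

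\subsection{Multiplication operators}
Let $\Delta^{(\pm)}$ be the set of points where $w$ has a finite derivative and $\pm w'<0$. Let $\Delta_0$ be the set where $w'=0$. Recall that $|\omega(\Delta_0)|=0$ for any function $w$; see \cite[Ch.~VII, \S6]{Saks}.

The set $\Delta^{(\pm)}$ is a countable disjoint union of Borel sets $F$ for each of which there are $M\ge1$ and $\delta\in(0,1)$ such that $\operatorname{diam}F\le\delta$ and
\begin{equation}\label{eq:adm}
M^{-1}\le\mp\frac{w(y)-w(x)}{y-x}\le M,\qquad x\in F,\quad 0<|y-x|\le\delta .
\end{equation}
Compact sets $F\subset\Delta^{(\pm)}$ with this property will be called \emph{admissible}. Countably many of them cover $\Delta^{(\pm)}$ up to a null set. Since $w$ is bi-Lipschitz on each $F$, for Borel $\phi\ge0$ we have
\begin{equation}\label{eq:area}
\int_{\Delta^{(\pm)}}\phi\,|w'|\,dx=\int_\RR\ \sum_{\z\in\Delta^{(\pm)},\ \omega(\z)=\lambda}\phi(\z)\,d\lambda .
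\end{equation}
Hence the restriction of $\omega$ to $\Delta^{(\pm)}$ preserves null sets under images and preimages. In particular, $\Om$ is absolutely continuous on $L^2(\Delta^{(\pm)})$.

Put $D=-i\,d/dx$. For $\psi\in C_0^\infty(\RR)$ write $\psi(p)=\int\hat\psi(s)e^{-isp}ds$, so that
\begin{equation}\label{eq:conv}
(\psi(D/t)f)(x)=\int_\RR\hat\psi(s)f(x-s/t)\,ds .
\end{equation}

\begin{lemma}\label{vel}
For $f\in L^2(\Delta^{(+)}\cup\Delta^{(-)})$ and $t\to+\infty$,
\[
e^{i\Om t}\psi(D/t)e^{-i\Om t}f\to\psi(-w')f .
\]
Consequently, $(I-\PP)e^{-i\Om t}f\to0$ if $f\in L^2(\Delta^{(+)})$, and $\PP e^{-i\Om t}f\to0$ if $f\in L^2(\Delta^{(-)})$.
\end{lemma}

\begin{proof}
The left-hand side equals $\int\hat\psi(s)e^{it(w(x)-w(x-s/t))}f(x-s/t)\,ds$. For each $s$ the integrand tends in $L^2(\TT)$ to $\hat\psi(s)e^{isw'}f$, and dominated convergence applies. For the second statement, it suffices to consider $f$ supported on an admissible set. Take $\psi$ supported in $\pm(0,\infty)$ and equal to $1$ on $\pm[M^{-1},M]$.
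\end{proof}

\subsection{The resolvent}
For $z\in\mathbb D$ and $\Im\lambda\ne0$, set
\[
G(z;\lambda)=\exp\Big(-\frac12\int_\TT\ln(\omega(\z)-\lambda)H(z\bar\z)\,d\mm(\z)\Big),
\]
with the principal branch of the logarithm. We use the classical formula (see \cite{Ros1} or \cite[Sect.~2.2]{SY0})
\begin{equation}\label{eq:res}
(R(\lambda)K_u)(z)=G(z;\lambda)\ov{G(u;\bar\lambda)}K_u(z).
\end{equation}
Call $\lambda\in(\gamma_1,\gamma_2)$ \emph{regular} if the function $\ell(x;\lambda)=\ln|w(x)-\lambda|$ is integrable in $x$. By Fubini's theorem, a.e.\ $\lambda\in(\gamma_1,\gamma_2)$ is regular. For such $\lambda$ the limits $G_\pm(z;\lambda)=G(z;\lambda\pm i0)$ exist and equal $\xi e^{\pm iA}$, where
\[
\xi(z;\lambda)=\exp\Big(-\frac12\int_\TT\ell(x;\lambda)H(z\bar\z)\,d\mm\Big),\qquad
A(z;\lambda)=\frac\pi2\int_{\Gamma(\lambda)}H(z\bar\z)\,d\mm .
\]
Since $0<2\Re A<\pi$, the function $L=(\pi i)^{-1}e^{2iA}$ has positive real part. So for every $\lambda\in(\gamma_1,\gamma_2)$ there is a positive measure $\mu_\lambda$ on $\TT$ such that
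\begin{equation}\label{eq:L}
L(z;\lambda)=\int_\TT H(z\bar\beta)\,d\mu_\lambda(\beta)+i\Im L(0;\lambda).
\end{equation}
Its moments are measurable in $\lambda$. We define the measure $d\mu=d\mu_\lambda(\beta)\,d\lambda$ on $\TT\times(\gamma_1,\gamma_2)$.

\begin{lemma}\label{atom}
The measure $\mu_\lambda$ is singular, and $\mu_\lambda(\TT)\le1/\pi$. It vanishes on every open arc on which $\1_{\Gamma(\lambda)}$ is a.e.\ constant. For $\z=e^{ix}$,
\begin{equation}\label{eq:atom}
\mu_\lambda(\{\z\})=\lim_{r\uparrow1}\frac{1-r}2|L(r\z;\lambda)|
=\frac1\pi\exp\Big(-\frac12\int_0^\pi{\sf d}(y)\cot\frac y2\,dy\Big),
\end{equation}
where ${\sf d}(y)=1-\1_{\Gamma(\lambda)}(x+y)+\1_{\Gamma(\lambda)}(x-y)\ge0$.
\end{lemma}

\begin{proof}
Almost everywhere on $\TT$, the function $A$ has a finite radial limit with $2\Re A\in\{0,\pi\}$. Thus $\Re L$ has zero radial limits a.e., and $\mu_\lambda$ is singular. On an arc where $\1_{\Gamma(\lambda)}$ is constant, $L$ continues analytically and $\Re L=0$. Also $\mu_\lambda(\TT)\le|L(0;\lambda)|=1/\pi$.

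The first equality in \eqref{eq:atom} follows from \eqref{eq:L} by dominated convergence. For the second, put
\[
Q_r(y)=-\Im H(re^{-iy})=\frac{2\sin y}{r+r^{-1}-2\cos y}.
\]
Then $\pi|L(r\z;\lambda)|=\exp\big(\frac12\int_0^\pi(1-{\sf d})Q_r\,dy\big)$ and $\int_0^\pi Q_r\,dy=2\ln\frac{1+r}{1-r}$. It remains to note that $Q_r(y)$ increases to $\cot(y/2)$ for $y\in(0,\pi)$.
\end{proof}

\subsection{Diagonalization}
The next result is a form of Rosenblum's spectral representation \cite{Ros3}. We include the proof because the normalization matters below.

\begin{theorem}\label{diag}
There is a unitary operator $\Phi:\HH\to L^2(\mu)$ such that $\Phi T=\lambda\Phi$ and
\begin{equation}\label{eq:Phi}
(\Phi K_u)(\beta,\lambda)=\ov{G_-(u;\lambda)}K_u(\beta),\qquad
(\Phi^*h)(z)=\int\frac{G_-(z;\lambda)}{1-z\bar\beta}\,h(\beta,\lambda)\,d\mu .
\end{equation}
\end{theorem}

\begin{proof}
We have $G_+=\pi iLG_-$. By \eqref{eq:res}, \eqref{eq:L} and Stone's formula, the density of the measure $(E(\cdot)K_u,K_z)$ equals
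\[
\tfrac12K_u(z)G_-(z)\ov{G_-(u)}\big(L(z)+\ov{L(u)}\big)
=G_-(z)\ov{G_-(u)}\int_\TT K_u(\beta)\ov{K_z(\beta)}\,d\mu_\lambda(\beta).
\]
Therefore $E(X)K_u\mapsto\1_X(\lambda)\ov{G_-(u;\lambda)}K_u(\beta)$ extends to an isometry $\Phi$ with $\Phi T=\lambda\Phi$. If $h\perp\Ran\Phi$, then for a.e.\ $\lambda$ the measure $\ov{h(\cdot,\lambda)}\mu_\lambda$ annihilates all $K_u$. By the F.\ and M.~Riesz theorem it is absolutely continuous. It is also singular, so $h=0$. Finally, $(\Phi^*h)(z)=(h,\Phi K_z)$.
\end{proof}

\subsection{Asymptotic position}
Let $Z=Z_+=\Phi^*\beta\Phi$. This is a unitary operator commuting with $T$. The operator $Z_-$ is defined in the same way from $-\omega$.

\begin{theorem}\label{pos}
For all $f\in\HH$ and $\phi\in C(\TT)$,
\begin{equation}\label{eq:pos}
\lim_{t\to\pm\infty}\|\phi\,e^{-iTt}f-e^{-iTt}\phi(Z_\pm)f\|_{L^2(\TT)}=0 .
\end{equation}
In particular, the measure $|e^{-iTt}f|^2d\mm$ converges weakly to the spectral measure of $Z_\pm$ at the vector $f$.
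\end{theorem}

\begin{proof}
Let $S$ be multiplication by $\z$ on $\HH$. Since $S^*K_u=\bar uK_u$, formula \eqref{eq:Phi} gives $(\bar\beta\Phi-\Phi S^*)K_u=\bar\beta\,\ov{G_-(u;\lambda)}$. In view of \eqref{eq:res}, this means that
\begin{equation}\label{eq:shift}
(\bar\beta\Phi-\Phi S^*)f=\bar\beta\,G_+(0;\lambda)^{-1}(R(\lambda+i0)f,1)
\end{equation}
for $f=K_u$. By the weak type inequality for Cauchy integrals of measures, the right-hand side is continuous in $f$ with respect to convergence in measure. Hence \eqref{eq:shift} holds for all $f\in\HH$. Note that $|G_+(0;\lambda)|^{-2}=\exp\int\ell\,d\mm\le\gamma_2-\gamma_1$.

Put $f_t=e^{-iTt}f$, and suppose that the density of the measure $(E(\cdot)f,1)$ is bounded. Such $f$ are dense in $\HH$, and for them $(f_t,1)\in L^2(dt)$. By \eqref{eq:shift} and Plancherel's theorem,
\[
\|(Z^*-S^*)f_t\|^2\le C\int_\RR|(R(\lambda+i0)f_t,1)|^2d\lambda=2\pi C\int_t^\infty|(f_\tau,1)|^2d\tau\to0 .
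\]
Since $\bar\z f_t=S^*f_t+\bar\z(f_t,1)$ and $(f_t,1)\to0$, we obtain \eqref{eq:pos} for $\phi=\bar\z$ and all $f$. Applying this to $Zf$ and multiplying by $\z$, we obtain it for $\phi=\z$. The functions $\phi$ satisfying \eqref{eq:pos} for all $f$ form a closed subalgebra of $C(\TT)$, which completes the proof.
\end{proof}

\section{The thick channel. Points of differentiability}

\subsection{A singular integral}
The phase of the wave operator is given by the following limit.

\begin{lemma}\label{phase}
For a.e.\ $x\in\Delta^{(+)}$ there is a finite limit
\[
\theta(x)=\lim_{\ep\downarrow0}\frac1{4\pi}\int_\ep^\pi\ln\Big|\frac{w(x+y)-w(x)}{w(x-y)-w(x)}\Big|\cot\frac y2\,dy .
\]
\end{lemma}

For bi-Lipschitz functions such integrals belong to the theory of Calder\'on commutators \cite{CDM}. For the logarithm, the Hilbert transform is enough.

\begin{proof}
The value $w(x)$ is regular for a.e.\ $x\in\Delta^{(+)}$. It therefore suffices to show that
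\begin{equation}\label{eq:pv}
{\rm p.v.}\int_{|y-x|<\delta}\ln\Big|\frac{w(y)-w(x)}{y-x}\Big|\frac{dy}{y-x}
\end{equation}
exists a.e.\ on an admissible set $F$. Define $g$ on $\RR$ as follows: $g=-w$ on $F$, $g$ is linear on the bounded gaps of $F$, and $g'=1$ on the two unbounded ones. Then $M^{-1}\le g'\le M$. By \eqref{eq:adm}, $|w(y)+g(y)|\le2M\dist(y,F)$ whenever $\dist(y,F)\le\delta$. Hence, for $x\in F$, replacing $w$ by $g$ changes the integrand in \eqref{eq:pv} by at most $C\dist(y,F)|y-x|^{-2}$. By Marcinkiewicz's theorem \cite[Ch.~I, \S2.3]{St}, this function is integrable over $|y-x|<\delta$ for a.e.\ $x\in F$. So we may replace $w$ by $g$.

Put $h(y)=g(y)-y$ and, for $\tau\in(0,1]$,
\[
g_\tau(y)=y+\tau h(y),\qquad q_\tau(y)=\frac{g_\tau(y)-g_\tau(x)}{y-x}.
\]
Direct differentiation shows that
\[
\frac{\partial_\tau\ln q_\tau(y)}{y-x}=\frac{h'(y)}{g_\tau(y)-g_\tau(x)}-\frac1\tau\,\partial_y\ln q_\tau(y).
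\]
The function $h'$ has compact support, and $q_\tau(y)=1+O(|y|^{-1})$ at infinity. Therefore
\[
\int\limits_{|y-x|>\ep}\frac{\ln q_1(y)}{y-x}\,dy=\int_0^1\Big(\int\limits_{|y-x|>\ep}\frac{h'(y)\,dy}{g_\tau(y)-g_\tau(x)}+\frac1\tau\ln\frac{q_\tau(x+\ep)}{q_\tau(x-\ep)}\Big)d\tau .
\]
The last term is uniformly bounded, and it tends to zero with $\ep$ if $g'(x)$ exists. In the inner integral we substitute $v=g_\tau(y)$. It becomes a truncated Hilbert transform of $k_\tau=(h'/g_\tau')\circ g_\tau^{-1}$ at the point $g_\tau(x)$. Making the truncation symmetric produces an error of at most $\|k_\tau\|_\infty|\ln(q_\tau(x+\ep)/q_\tau(x-\ep))|$.

The functions $k_\tau$ are bounded in $L^2\cap L^\infty$ and the maps $g_\tau$ are bi-Lipschitz, both uniformly in $\tau$. Truncated Hilbert transforms converge a.e., and the maximal Hilbert transform is bounded on $L^2$ \cite[Ch.~II, \S4]{St}. So for a.e.\ $x$ the inner integral converges for a.e.\ $\tau$ and has a majorant in $L^1(d\tau)$. Dominated convergence concludes the proof.
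\end{proof}

\subsection{Boundary values of the resolvent}

\begin{lemma}\label{bv}
Let $\z=e^{ix}\in\Delta^{(+)}$. Suppose that $\lambda=w(x)$ is regular and that $\theta(x)$ exists. Then $\mu_\lambda(\{\z\})>0$, the limits
\[
b_\ep(\z)=-i\ep\lim_{r\uparrow1}G(r\z;\lambda+i\ep),\qquad\ep>0,
\]
exist, and as $\ep\downarrow0$ they converge to
\begin{equation}\label{eq:b}
b(\z)=e^{i\theta(x)-i\pi/4}\big(2\pi|w'(x)|\,\mu_\lambda(\{\z\})\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function ${\sf d}$ in \eqref{eq:atom} vanishes near $y=0$, so $\mu_\lambda(\{\z\})>0$. Put $a=-w'(x)>0$ and $\phi_\ep(y)=\ln(w(x+y)-\lambda-i\ep)$. Since $\phi_\ep(y)-\phi_\ep(0)=O(y)$, the radial limit exists and
\begin{equation}\label{eq:be}
b_\ep(\z)=e^{-i\pi/4}\ep^{1/2}\exp{\sf I}[\phi_\ep],\qquad
{\sf I}[\phi]=\frac i{4\pi}\int_0^\pi(\phi(y)-\phi(-y))\cot\frac y2\,dy .
\end{equation}
Write $\phi_\ep(y)=\ln(-ay-i\ep)+\psi_\ep(y)$. The first term contributes to ${\sf I}[\phi_\ep]$ the quantity
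\begin{equation}\label{eq:lin}
\frac1{2\pi}\int_0^\pi\arctan\frac{ay}\ep\,\cot\frac y2\,dy=\frac12\ln\frac{2a}\ep+o(1).
\end{equation}
Here we used that $\int_0^1u^{-1}\arctan u\,du=\int_1^\infty u^{-1}(\pi/2-\arctan u)\,du$.

For a.e.\ $y\in(-\pi,\pi)$, the function $\psi_\ep(y)$ tends to
\[
\psi_0(y)=\ln\Big|\frac{w(x+y)-\lambda}{ay}\Big|-i\pi\big(\1_{\Gamma(\lambda)}(x+y)-\1_{(0,\pi)}(y)\big).
\]
Away from $y=0$ the convergence is dominated, because $\lambda$ is regular. Near $y=0$ we have $w(x+y)-\lambda=-ay(1+\varrho(y))$ with $\varrho(y)\to0$. There
\[
\psi_\ep(y)=\ln\Big(1+\frac{ay\varrho(y)}{ay+i\ep}\Big),\qquad
|\psi_\ep|\le C|\varrho|\frac{|y|}\ep,\qquad|\psi_\ep-\psi_0|\le C|\varrho|\frac\ep{|y|}.
\]
We use the first bound for $|y|<\ep$ and the second for $|y|>\ep$. This gives
\[
{\sf I}[\psi_\ep]=\frac i{4\pi}\int_\ep^\pi(\psi_0(y)-\psi_0(-y))\cot\frac y2\,dy+o(1)
\to i\theta(x)-\frac14\int_0^\pi{\sf d}(y)\cot\frac y2\,dy .
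\]
Together with \eqref{eq:be}, \eqref{eq:lin} and \eqref{eq:atom}, this proves \eqref{eq:b}.
\end{proof}

Let $\mathcal G=\{(\z,\omega(\z)):\z\in\Delta^{(+)}\}$. Each level set of $\omega$ in $\Delta^{(+)}$ is countable. Hence \eqref{eq:area} and \eqref{eq:b} imply that
\[
\int_{\mathcal G}|h|^2d\mu=\int_{\Delta^{(+)}}|h(\z,\omega(\z))|^2|b(\z)|^2d\mm(\z).
\]
Since $b\ne0$ a.e., the operator
\[
U:L^2(\mu)\to L^2(\Delta^{(+)}),\qquad(Uh)(\z)=b(\z)h(\z,\omega(\z)),
\]
maps $L^2(\mathcal G,\mu)$ unitarily onto $L^2(\Delta^{(+)})$ and vanishes on its orthogonal complement.

\subsection{Existence of wave operators}

\begin{theorem}\label{thick}
Let $\omega$ be any bounded real symbol, and let $\Delta=\Delta^{(+)}\cup\Delta^{(-)}$. The wave operators $W_\pm=W_\pm(T,\Om;\PP\1_\Delta)$ exist. They are isometric on $L^2(\Delta^{(\pm)})$ and vanish on $L^2(\Delta^{(\mp)})$. On $L^2(\Delta^{(+)})$ we have $W_+=\Phi^*U^*$. In particular,
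\[
\Ran W_+=\Phi^*L^2(\mathcal G,\mu),\qquad Z_+W_+=W_+\z .
\]
\end{theorem}

\begin{proof}
Put $W(t)=e^{iTt}\PP e^{-i\Om t}$. By Lemma~\ref{vel}, $W(t)f\to0$ for $f\in L^2(\Delta^{(-)})$. Let $V=\Phi^*U^*$, which is an isometry. It remains to show that $W(t)f\to Vf$ for $f\in L^2(F)$, where $F\subset\Delta^{(+)}$ is admissible.

\emph{Abel convergence.} Consider the contractions
\[
B_\ep=\ep\int_0^\infty e^{-\ep t}e^{i\Om t}e^{-iTt}\,dt:\HH\to L^2(\TT).
\]
For $r<1$,
\[
\ep\int_0^\infty e^{-\ep t+i\omega(\z)t}(e^{-iTt}K_u)(r\z)\,dt=-i\ep\,(R(\omega(\z)+i\ep)K_u)(r\z).
\]
As $r\uparrow1$, the left-hand side tends to $B_\ep K_u$ in $L^2(\TT)$. So, by \eqref{eq:res} and Lemma~\ref{bv},
\[
(B_\ep K_u)(\z)=b_\ep(\z)\,\ov{G(u;\omega(\z)-i\ep)}\,K_u(\z)\qquad\text{for a.e. }\z\in\Delta^{(+)}.
\]
As $\ep\downarrow0$, the right-hand side tends a.e.\ to $U\Phi K_u=V^*K_u$. A bounded sequence in $L^2$ that converges a.e.\ converges weakly. Hence $\1_{\Delta^{(+)}}B_\ep\to V^*$ weakly. Since $V$ is isometric and $\|W(t)\|\le1$,
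\[
\ep\int_0^\infty e^{-\ep t}\|W(t)f-Vf\|^2dt\le2\|f\|^2-2\Re(B_\ep Vf,f)\to0 .
\]
In particular,
\begin{equation}\label{eq:ces}
\frac1t\int_t^{2t}\|W(\tau)f-Vf\|^2d\tau\to0,\qquad t\to+\infty .
\end{equation}

\emph{Slow oscillation.} Choose $\psi\in C_0^\infty(0,\infty)$ equal to $1$ on $[M^{-1},M]$, and set
\[
Y(t)=e^{iTt}\psi(D/t)\1_Fe^{-i\Om t}.
\]
By Lemma~\ref{vel}, $Y(t)f-W(t)f\to0$. So \eqref{eq:ces} also holds with $Y$ in place of $W$. Since $\PP\psi(D/t)=\psi(D/t)$, we have
\[
Y'(t)=e^{iTt}\big(i\PP[\Om,\psi(D/t)]-t^{-2}D\psi'(D/t)\big)\1_Fe^{-i\Om t}.
\]
By \eqref{eq:adm} and the boundedness of $w$, we have $|w(x)-w(y)|\le C|x-y|$ for all $y\in F$ and $x\in\RR$. Thus \eqref{eq:conv} gives
\[
\|[\Om,\psi(D/t)]\1_F\|\le Ct^{-1}\int_\RR|s\hat\psi(s)|\,ds ,
\]
and so $\|Y'(t)\|\le C/t$. For every $\kappa\in(0,1)$ it follows that
\[
\|Y(t)f-Vf\|\le C\kappa\|f\|+\Big(\frac1{\kappa t}\int_t^{(1+\kappa)t}\|Y(\tau)f-Vf\|^2d\tau\Big)^{1/2}.
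\]
Letting $t\to\infty$ and then $\kappa\to0$, we get $Y(t)f\to Vf$. Hence $W(t)f\to Vf$.
\end{proof}

\begin{corollary}
If $\omega$ is differentiable a.e., then $W_\pm(T,\Om;\PP)$ exist.
\end{corollary}

\begin{proof}
In this case $P^{\rm(ac)}_{\Om}=\1_\Delta$, because $|\omega(\Delta_0)|=0$.
\end{proof}

\section{Jump discontinuities. Modified wave operators}

\subsection{The modified free evolution}
Let $\eta\in{\sf S}^{(+)}\cup{\sf S}^{(-)}$. After a rotation we may assume that $\eta=1$. Put $\alpha_\pm=w(\pm0)$, and let $\Lambda_\eta$ be the open interval between $\alpha_+$ and $\alpha_-$. For regular $\lambda$ and $0<|x|<1$, define
\[
\Theta(x;\lambda)=\frac1{2\pi}\int_{|x|}^1\ln\Big|\frac{w(y)-\lambda}{w(-y)-\lambda}\Big|\frac{dy}y .
\]
For $h\in L^2(\Lambda_\eta)$ with compact support in $\Lambda_\eta$, set
\begin{equation}\label{eq:Jeta}
(J_\eta h)(e^{ix})=\frac{(x+i0)^{-1/2}}{\sqrt{2\pi}}\int_{\Lambda_\eta}\frac{e^{i\Theta(x;\lambda)}h(\lambda)}{|\alpha_\pm-\lambda|^{1/2}}\,d\lambda,\qquad0<\pm x<1,
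\end{equation}
and $(J_\eta h)(e^{ix})=0$ for $1\le|x|\le\pi$. These formulas do not change when $(\omega,\lambda)$ is replaced by $(-\omega,-\lambda)$. So in the proofs we assume that $\eta\in{\sf S}^{(+)}$, that is, $\alpha_+<\alpha_-$.

Fix compact intervals $X,X'\subset\Lambda_\eta$ with $X$ in the interior of $X'$, and a function $\chi\in C_0^\infty(X')$ equal to $1$ on $X$. Choose $\delta\in(0,1/2)$ such that
\[
|w(\pm y)-\alpha_\pm|\le\tfrac12\dist(\alpha_\pm,X'),\qquad0<y\le2\delta .
\]
We use the variable $s=-\ln|x|$ and put
\[
s_0=-\ln\delta,\qquad v_\pm(s)=w(\pm e^{-s})-\alpha_\pm .
\]
Thus $v_\pm(s)\to0$ as $s\to\infty$. For $|x|<\delta$ and $\lambda\in X'$ we have $\Theta(x;\lambda)=\Theta(\delta;\lambda)+\Psi(s;\lambda)$, where
\begin{equation}\label{eq:Psi}
\Psi(s;\lambda)=\frac1{2\pi}\int_{s_0}^s\ln\frac{\lambda-\alpha_+-v_+(\tau)}{\alpha_-+v_-(\tau)-\lambda}\,d\tau .
\end{equation}
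All $\lambda$-derivatives of the integrand are bounded on $X'$, and the first one is at least $c>0$. Let $I_k=\{x:k<s-s_0\le k+1\}$ for $k=0,1,\dots$.

\begin{lemma}\label{osc}
Let $a(x;\cdot)$ be $C^2$ functions supported in $X'$, and put
\[
n(x)=\|a(x;\cdot)\|_{C^2},\qquad\nu_k=\int_{I_k}n(x)^2\frac{dx}{|x|}.
\]
Then the operator $B:L^2(X')\to L^2(-\delta,\delta)$ with kernel $|x|^{-1/2}e^{i\Psi(s;\lambda)}a(x;\lambda)$ satisfies $\|B\|^2\le C\sup_k\nu_k$. It is compact if, in addition, $\nu_k\to0$.
\end{lemma}

\begin{proof}
Two integrations by parts in $\lambda$ show that the kernel of $BB^*$ is bounded by $Cn(x)n(x')|xx'|^{-1/2}(1+|s-s'|)^{-2}$. Hence
\[
\|\1_{I_k}BB^*\1_{I_l}\|\le C\sqrt{\nu_k\nu_l}\,(1+|k-l|)^{-2},
\]
and the norm bound follows from Schur's test. Each operator $\1_{I_k}B$ is Hilbert--Schmidt. If $\nu_k\to0$, the series of these operators converges in norm by the bound just proved.
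\end{proof}

Taking $a=\chi(\lambda)|\alpha_\pm-\lambda|^{-1/2}$, we see that $J_\eta$ is bounded on $L^2(X)$.

\subsection{Existence of modified wave operators}

\begin{theorem}\label{mod}
Let $\omega$ be any bounded real symbol, and let $\eta\in{\sf S}^{(\pm)}$. For compactly supported $h\in L^2(\Lambda_\eta)$ the limit
\[
W_\eta h=\lim_{t\to\pm\infty}e^{iTt}\PP J_\eta(e^{-i\lambda t}h)
\]
exists, and
\begin{equation}\label{eq:mod}
\lim_{t\to\pm\infty}\|e^{-iTt}W_\eta h-J_\eta(e^{-i\lambda t}h)\|_{L^2(\TT)}=0 .
\end{equation}
The operator $W_\eta$ extends to an isometry of $L^2(\Lambda_\eta)$ onto $\Ker(Z_\pm-\eta)$, and $TW_\eta=W_\eta\lambda$.
\end{theorem}

\begin{proof}
Let $p(\lambda)=\mu_\lambda(\{1\})$. By Lemma~\ref{atom}, $p(\lambda)>0$ on $\Lambda_\eta$ and $p(\lambda)=0$ outside its closure. So, by Theorem~\ref{diag}, the formula
\[
(Vh)(z)=\int_{\Lambda_\eta}\varphi(z;\lambda)h(\lambda)\,d\lambda,\qquad
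\varphi(z;\lambda)=\frac{p(\lambda)^{1/2}\xi(z;\lambda)e^{-iA(z;\lambda)}}{1-z},
\]
defines an isometry of $L^2(\Lambda_\eta)$ onto $\Ker(Z-1)$ with $TV=V\lambda$. We find the behaviour of $\varphi$ near $z=1$. The estimates below are uniform on the sets
\[
X_n=\{\lambda\in X:\|\ell(\cdot;\lambda)\|_{L^1}\le n\},
\]
which exhaust $X$ up to a null set.

\emph{The factor $e^{-iA}$.} For $\lambda\in X$ we have $\Gamma(\lambda)\cap(-2\delta,2\delta)=(0,2\delta)$. The contribution of this arc to $e^{-iA}$ is a unimodular constant times $(1-z)^{1/2}(1-ze^{-2i\delta})^{-1/2}$. Hence $e^{-iA}=(1-z)^{1/2}k(z;\lambda)$, where $k$, $1/k$ and $\partial_zk$ are bounded in the sector $|z|\le1$, $|\arg z|\le\delta$. The first equality in \eqref{eq:atom} gives
\[
|k(1;\lambda)|^2=(2\pi p(\lambda))^{-1}.
\]
The function $\xi$ is bounded in the same sector, so $|\varphi|\le C|1-z|^{-1/2}$ there. Thus, for $h\in L^2(X_n)$ and $|x|<\delta$, we may pass to boundary values under the integral defining $Vh$.

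\emph{The factor $\xi$.} For a.e.\ $x$,
\[
\xi(e^{ix};\lambda)=|w(x)-\lambda|^{-1/2}\exp\Big(\frac i{4\pi}\,{\rm p.v.}\int_{-\pi}^\pi\ell(y;\lambda)\cot\frac{y-x}2\,dy\Big).
\]
For $|x|<\delta$, the kernel $\cot\frac{y-x}2-2(y-x)^{-1}\1_{|y|<2\delta}$ has a bounded $x$-derivative. For $0<\pm y<2\delta$, write $\ell(y;\lambda)=\ln|\alpha_\pm-\lambda|+\varrho(y;\lambda)$ and put
\[
r(x;\lambda)=\frac1{2\pi}\Big({\rm p.v.}\int_{|y|<2\delta}\frac{\varrho(y;\lambda)}{y-x}\,dy-\int_{|x|<|y|<2\delta}\frac{\varrho(y;\lambda)}y\,dy\Big).
\]
If $\varrho$ is replaced here by the step function $\ln|\alpha_\pm-\lambda|$, the result is $O(|x|)$ by direct integration. Therefore the phase of $\xi(e^{ix};\lambda)$ equals $\Theta(x;\lambda)+r(x;\lambda)+O(|x|)$, up to a real term independent of $x$. Also $(1-e^{ix})^{-1/2}=e^{i\pi/4}(x+i0)^{-1/2}(1+O(|x|))$. We conclude that there is a measurable function $u$ on $X$ with $|u|=1$ such that
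\begin{equation}\label{eq:eig}
u(\lambda)\varphi(e^{ix};\lambda)=\frac{(x+i0)^{-1/2}}{\sqrt{2\pi}}\,\frac{e^{i\Theta(x;\lambda)+ir(x;\lambda)}}{|w(x)-\lambda|^{1/2}}+O(|x|^{1/2}),\qquad|x|<\delta .
\end{equation}

\emph{The remainder $r$.} For $\lambda\in X'$ and every $j\ge0$, we have $|\partial_\lambda^j\varrho(y;\lambda)|\le C_j\epsilon(|y|)$, where $\epsilon$ is non-decreasing and $\epsilon(+0)=0$. Let $\delta_k=\delta e^{-k}$, and split the integrals defining $r$ at $|y|=2\delta_k$. For the inner part we use the boundedness of the Hilbert transform on $L^4$. For the outer part we use the bound $|(y-x)^{-1}-y^{-1}|\le2\delta_ky^{-2}$, valid for $x\in I_k$. This gives
\[
\Big(\int_{I_k}|\partial_\lambda^jr(x;\lambda)|^4\frac{dx}{|x|}\Big)^{1/4}\le C_j\epsilon(2\delta_k)+C_j\delta_k\int_{2\delta_k}^{2\delta}\epsilon(y)\frac{dy}{y^2}.
\]
The right-hand side tends to zero as $k\to\infty$. Integrating over $\lambda$ and using the embedding $\mathbb W^{3,4}(X')\subset C^2(X')$, we get
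\[
\int_{I_k}\|r(x;\cdot)\|^4_{C^2(X')}\frac{dx}{|x|}\to0 .
\]
Consider now the amplitude
\[
a(x;\lambda)=\chi(\lambda)\big(|w(x)-\lambda|^{-1/2}e^{ir(x;\lambda)}-|\alpha_\pm-\lambda|^{-1/2}\big),\qquad\pm x>0 .
\]
It satisfies $n(x)\le C(\epsilon(|x|)+\|r\|_{C^2}+\|r\|_{C^2}^2)$, so $\nu_k\to0$. By Lemma~\ref{osc} and \eqref{eq:eig}, the operator $\1_{|x|<\delta}(Vu-J_\eta)$ is compact on $L^2(X_n)$.

\emph{Conclusion.} Let $h\in L^2(X_n)$. Since $e^{-i\lambda t}h\to0$ weakly,
\[
e^{-iTt}V(uh)-J_\eta(e^{-i\lambda t}h)\to0\quad\text{in }L^2(-\delta,\delta).
\]
On the rest of the circle both terms tend to zero as $t\to+\infty$. For the first this follows from Theorem~\ref{pos}, since $ZV=V$. For the second it holds because the kernel of $J_\eta$ is bounded there. As $J_\eta$ is bounded on $L^2(X)$, we obtain \eqref{eq:mod} with $W_\eta h=V(uh)$ for all $h\in L^2(X)$. Since $X$ is arbitrary, all the assertions follow.
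\end{proof}

\subsection{Ordinary wave operators}
A measurable set ${\sf D}\subset(0,\infty)$ has \emph{density one} if $|{\sf D}\cap(0,N)|/N\to1$ as $N\to\infty$.

\begin{cond}\label{J}
For both signs, the function $v_\pm(s)=\omega(\eta\exp(\pm ie^{-s}))-\omega(\eta\pm0)$ belongs to $L^2(0,\infty)$, and $\int_0^sv_\pm(\tau)\,d\tau$ has a finite limit as $s\to\infty$ along some set of density one.
\end{cond}

\begin{theorem}\label{crit}
Let $\omega$ be any bounded real symbol, and let $\eta\in{\sf S}^{(\pm)}$. The wave operator $W_\pm(T,T_\eta)$ exists if and only if Condition~\ref{J} holds at $\eta$. In that case it is isometric, and its range is $\Ran W_\eta$.
\end{theorem}

\begin{proof}
We mark by the superscript $0$ the objects associated with $\omega_\eta$, and we take $\delta$ so small that $\omega_\eta$ has no other jump in $[-2\delta,2\delta]$. By Lemma~\ref{atom}, the measures $\mu^0_\lambda$ are concentrated at $\eta$. Hence $Z^0=\eta I$, and $W^0_\eta$ is unitary. We have
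\[
\Psi^0(s;\lambda)=(s-s_0)\sigma(\lambda),\qquad\sigma(\lambda)=\frac1{2\pi}\ln\frac{\lambda-\alpha_+}{\alpha_--\lambda},
\]
and the difference $\vartheta=\Psi-\Psi^0$ equals
\begin{equation}\label{eq:vt}
\vartheta(s;\lambda)=\frac1{2\pi}\int_{s_0}^s\Big(\ln\Big(1+\frac{v_+(\tau)}{\alpha_+-\lambda}\Big)-\ln\Big(1+\frac{v_-(\tau)}{\alpha_--\lambda}\Big)\Big)d\tau .
\end{equation}
Put $(\mathcal I_th)(s)=\int_Xe^{-i\lambda t+i\Psi(s;\lambda)}h(\lambda)\,d\lambda$, and define $\mathcal I^0_t$ in the same way with $\Psi^0$. By Lemma~\ref{osc}, these operators from $L^2(X)$ to $L^2(s_0,\infty)$ are bounded uniformly in $t$. One integration by parts shows that there is $C_0>1$ such that, for $h\in C_0^\infty(X)$,
\begin{equation}\label{eq:nonst}
|(\mathcal I_th)(s)|+|(\mathcal I_t^0h)(s)|\le C(s+|t|)^{-1}\quad\text{if }s\ge s_0+1,\ \ t\notin[s/C_0,C_0s].
\end{equation}

\emph{Reduction.} We claim that $W_+(T,T_\eta)$ exists if and only if for every $X$ there is a measurable function $u$ on $X$ with $|u|=1$ such that
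\begin{equation}\label{eq:red}
\lim_{t\to+\infty}\|\mathcal I_t(uh)-\mathcal I^0_th\|_{L^2(s_0,\infty)}=0\qquad\text{for all }h\in L^2(X).
\end{equation}
Indeed, put $\tilde u=u\exp(i\Theta^0(\delta;\cdot)-i\Theta(\delta;\cdot))$. By \eqref{eq:Jeta} and \eqref{eq:mod}, relation \eqref{eq:red} is equivalent to
\[
e^{iTt}e^{-iT_\eta t}W^0_\eta h\to W_\eta(\tilde uh)\qquad\text{for all }h\in L^2(X).
\]
If this holds for every $X$, then the wave operator exists and has range $\Ran W_\eta$. Conversely, suppose that $W=W_+(T,T_\eta)$ exists. Theorem~\ref{pos}, applied to both operators, gives $ZW=WZ^0=\eta W$. So $W_\eta^*WW_\eta^0$ is an isometry of $L^2(\Lambda_\eta)$ commuting with multiplication by $\lambda$. It is therefore multiplication by a unimodular function $\tilde u$, which proves the claim.

\emph{Sufficiency.} Let Condition~\ref{J} hold. Expanding the logarithms in \eqref{eq:vt}, we see that $\vartheta(s;\cdot)$ converges in $C^\infty(X)$ to some $\vartheta_\infty$ as $s\to\infty$ along a set ${\sf D}$ of density one. Take $u=e^{-i\vartheta_\infty}$. It suffices to check \eqref{eq:red} for $h\in C_0^\infty(X)$ vanishing near the midpoint of $\Lambda_\eta$, which is the only zero of $\sigma''$.

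The range $s\le s_0+1$ is negligible by the Riemann--Lebesgue lemma. The range $s\notin[t/C_0,C_0t]$ is negligible by \eqref{eq:nonst}. Let $s\in[t/C_0,C_0t]$. Since $\partial_\lambda^2\Psi=s(\sigma''+o(1))$, van der Corput's lemma shows that both terms in \eqref{eq:red} are $O(t^{-1/2})$. So the values $s\notin{\sf D}$, which have measure $o(t)$, are negligible. For $s\in{\sf D}$ the same lemma gives
\[
|(\mathcal I_t(uh)-\mathcal I_t^0h)(s)|\le Ct^{-1/2}\big\|(e^{i\vartheta(s;\cdot)-i\vartheta_\infty}-1)h\big\|_{C^1}=o(t^{-1/2}).
\]
This proves \eqref{eq:red}.

\emph{Necessity.} Let \eqref{eq:red} hold for some $X$. For every $h\in L^2(X)$,
\[
\frac1N\int_N^{2N}\int_{t\notin[N/C_0,\,2C_0N]}\big(|\mathcal I_th|^2+|\mathcal I_t^0h|^2\big)\,dt\,ds\to0,\qquad N\to\infty .
\]
For smooth $h$ this follows from \eqref{eq:nonst}. It extends to all $h$ by Plancherel's theorem in $t$. Take $h=\1_X$. Plancherel's theorem and \eqref{eq:red} now yield
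\[
\frac{2\pi}N\int_N^{2N}\|ue^{i\vartheta(s;\cdot)}-1\|^2_{L^2(X)}\,ds\le\frac1N\int_{N/C_0}^{2C_0N}\|\mathcal I_t(uh)-\mathcal I_t^0h\|^2dt+o(1)\to0 .
\]
A bounded non-negative function whose Ces\`aro means tend to zero tends to zero along a set of density one (the Koopman--von Neumann lemma). Hence $e^{i\vartheta(s;\cdot)}\to\bar u$ in $L^2(X)$ along such a set ${\sf D}$.

Let $s_n<s_n'$ be points of ${\sf D}$ with $s_n\to\infty$. Put
\[
a_n^\pm=\int_{s_n}^{s_n'}v_\pm\,d\tau,\qquad b_n^\pm=\int_{s_n}^{s_n'}v_\pm^2\,d\tau,\qquad
\kappa_n=|a_n^+|+|a_n^-|+b_n^++b_n^- .
\]
By Cauchy's criterion, it suffices to prove that $\kappa_n\to0$. The functions $\psi_n=\vartheta(s_n';\cdot)-\vartheta(s_n;\cdot)$ satisfy $e^{i\psi_n}\to1$ in $L^2(X)$. Since $v_\pm\to0$, formula \eqref{eq:vt} gives, in $C^2(X)$,
\[
2\pi\psi_n=\frac{a_n^+}{\alpha_+-\lambda}-\frac{b_n^+}{2(\alpha_+-\lambda)^2}-\frac{a_n^-}{\alpha_--\lambda}+\frac{b_n^-}{2(\alpha_--\lambda)^2}+o(\kappa_n).
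\]
Suppose that $\kappa_n\not\to0$. Along a subsequence, $\kappa_n\to\kappa\in(0,\infty]$ and $\psi_n/\kappa_n$ converges in $C^2(X)$ to a non-constant rational function $\psi$. If $\kappa<\infty$, then $e^{i\kappa\psi}=1$ on $X$, which is impossible. If $\kappa=\infty$, integration by parts shows that the integral of $e^{i\psi_n}$ over a closed interval on which $\psi'\ne0$ tends to zero. This contradicts $e^{i\psi_n}\to1$.
\end{proof}

\section{Asymptotic completeness. Main result}

\subsection{Symbols of finite multiplicity}
By the result of \cite{Ism,Ros3} quoted in the Introduction, the following condition holds if and only if the spectral multiplicity of $T$ is finite a.e.

\begin{cond}\label{F}
For a.e.\ $\lambda$, the set $\Gamma(\lambda)$ coincides, up to a null set, with a finite union of arcs.
\end{cond}

Under this condition $\omega$ has essential one-sided limits at every point. Indeed, otherwise the condition would fail for all $\lambda$ between the essential lower and upper limits. We take the essential right limit as our representative of $\omega$. It coincides with the original function a.e.\ by Lebesgue's differentiation theorem. It is right-continuous and has left limits. Its discontinuities form the at most countable set ${\sf S}^{(+)}\cup{\sf S}^{(-)}$.

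Let ${\sf C}^{(\pm)}$ be the set of continuity points $x$ such that $\pm(w(y)-w(x))(y-x)\le0$ for all $y$ near $x$. Let ${\sf N}^{(\pm)}\subset{\sf C}^{(\pm)}$ consist of the points where $w$ has no finite derivative. These are Borel sets. By the Denjoy--Young--Saks theorem \cite[Ch.~IX, \S4]{Saks}, at almost every point where a function has no finite derivative, one of its Dini derivatives is $+\infty$ and another is $-\infty$. Hence
\begin{equation}\label{eq:null}
\mm({\sf N}^{(\pm)})=0 .
\end{equation}

Let $\Lambda_{\rm exc}$ be a Borel null set containing $\gamma_1$, $\gamma_2$, the set $\omega(\Delta_0)$, the one-sided limits at all jumps, the values of $\omega$ at its local extrema, and all $\lambda$ for which Condition~\ref{F} fails. Such a set exists, because any function has at most countably many local extreme values.

\begin{lemma}\label{cross}
Let Condition~\ref{F} hold, and let $\lambda\in(\gamma_1,\gamma_2)\setminus\Lambda_{\rm exc}$. Then the sets
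\[
\Sigma^{(\pm)}(\lambda)=\{\eta\in{\sf S}^{(\pm)}:\lambda\in\Lambda_\eta\}\cup\{\z\in\Delta^{(\pm)}\cup{\sf N}^{(\pm)}:\omega(\z)=\lambda\}
\]
are the sets of initial $(+)$ and terminal $(-)$ endpoints of the arcs of $\Gamma(\lambda)$. Their union contains $\omega^{-1}(\{\lambda\})$. The support of $\mu_\lambda$ is exactly $\Sigma^{(+)}(\lambda)$.
\end{lemma}

\begin{proof}
Write $\Gamma(\lambda)$, up to a null set, as a finite union of open arcs with disjoint closures, oriented counterclockwise. By right-continuity, $\omega\le\lambda$ on these arcs and $\omega\ge\lambda$ on the complementary open arcs. Both inequalities are strict, since $\lambda$ is not a local extreme value.

Thus an initial endpoint is either a point $\eta\in{\sf S}^{(+)}$ with $\lambda\in\Lambda_\eta$, or a point of ${\sf C}^{(+)}$ where $\omega=\lambda$. In the second case it lies in $\Delta^{(+)}\cup{\sf N}^{(+)}$, because $\lambda\notin\omega(\Delta_0)$. Conversely, every point of $\Sigma^{(+)}(\lambda)$ is an initial endpoint. Terminal endpoints are treated in the same way.

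By Lemma~\ref{atom}, $\mu_\lambda$ is carried by the endpoints. In \eqref{eq:atom}, for small $y$ we have ${\sf d}(y)=0$ at an initial endpoint and ${\sf d}(y)=2$ at a terminal one. So precisely the initial endpoints have positive mass.
\end{proof}

\subsection{The three channels}
Let $\mathcal H^{(\pm)}_{\rm sing}$ be the singular continuous subspace of $Z_\pm$. By Theorem~\ref{pos}, it consists of those $f$ for which $|e^{-iTt}f|^2d\mm$ converges weakly to a singular continuous measure as $t\to\pm\infty$.

\begin{theorem}\label{main}
Let $\omega$ be a bounded real non-constant symbol satisfying Condition~\ref{F}. Then:
\begin{enumerate}[\rm(i)]
\item The wave operators $W_\pm(T,\Om;\PP)$ exist. They are isometric on $L^2(\Delta^{(\pm)})$ and vanish on its orthogonal complement.

\item For every $\eta\in{\sf S}^{(\pm)}$, the modified wave operator $W_\eta$ exists and is isometric. The wave operator $W_\pm(T,T_\eta)$ exists if and only if Condition~\ref{J} holds at $\eta$, and then its range is $\Ran W_\eta$.

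\item There is an orthogonal decomposition
\begin{equation}\label{eq:three}
\HH=\Ran W_\pm(T,\Om;\PP)\oplus\Big(\bigoplus_{\eta\in{\sf S}^{(\pm)}}\Ran W_\eta\Big)\oplus\mathcal H^{(\pm)}_{\rm sing}.
\end{equation}
Its three terms are the absolutely continuous, point and singular continuous subspaces of $Z_\pm$. For a.e.\ $\lambda$, the spectral multiplicity of $T$ on $\mathcal H^{(\pm)}_{\rm sing}$ equals $\#\{\z\in{\sf N}^{(\pm)}:\omega(\z)=\lambda\}$.

\item The subspace $\mathcal H^{(\pm)}_{\rm sing}$ is trivial if and only if $|\omega({\sf N}^{(\pm)})|=0$. Both subspaces are trivial if and only if $\omega$ has Luzin's property.
\end{enumerate}
In particular, the wave operators in \eqref{eq:AC} exist and satisfy \eqref{eq:AC} for both signs if and only if $\omega$ has Luzin's property and Condition~\ref{J} holds at every jump.
\end{theorem}

\begin{proof}
Let $\Delta=\Delta^{(+)}\cup\Delta^{(-)}$. By Lemma~\ref{cross},
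\begin{equation}\label{eq:cover}
\TT=\Delta\cup{\sf N}^{(+)}\cup{\sf N}^{(-)}\cup\omega^{-1}(\Lambda_{\rm exc}).
\end{equation}
In view of \eqref{eq:null} and $|\Lambda_{\rm exc}|=0$, this shows that $P^{\rm(ac)}_{\Om}=\1_\Delta$. So (i) follows from Theorem~\ref{thick}. Part (ii) is contained in Theorems~\ref{mod} and~\ref{crit}.

By Lemma~\ref{cross}, the measure $\mu$ is carried by the disjoint union of the graph $\mathcal G$, the segments $\{\eta\}\times\Lambda_\eta$ with $\eta\in{\sf S}^{(+)}$, and the graph $\mathcal G_{\rm s}$ of $\omega$ over ${\sf N}^{(+)}$. Apply $\Phi^*$ to the corresponding decomposition of $L^2(\mu)$.

By Theorem~\ref{thick}, the graph $\mathcal G$ gives $\Ran W_+(T,\Om;\PP)$, and $Z$ is absolutely continuous there. By Theorem~\ref{mod}, the segments give the eigenspaces $\Ran W_\eta$. On $\Phi^*L^2(\mathcal G_{\rm s},\mu)$ the operator $Z$ is singular by \eqref{eq:null}. It has no eigenvalues there, because each $\beta$ corresponds to at most one point of $\mathcal G_{\rm s}$, and points have $\mu$-measure zero. This proves \eqref{eq:three}. The multiplicity formula follows because $\mu_\lambda$ has positive mass at every point of $\Sigma^{(+)}(\lambda)$.

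The first statement of (iv) follows from the multiplicity formula. If $\omega$ has Luzin's property, then $|\omega({\sf N}^{(\pm)})|=0$ by \eqref{eq:null}. Conversely, suppose that both images are null. By \eqref{eq:area}, $\omega$ maps null subsets of $\Delta$ to null sets. Luzin's property now follows from \eqref{eq:cover}.
\end{proof}

The differentiability hypothesis of \cite{SY} can thus be reduced to the existence of a first derivative.

\begin{corollary}
Suppose that $\omega$ is differentiable outside a finite set, at whose points it has one-sided limits. Then \eqref{eq:three} holds with $\mathcal H^{(\pm)}_{\rm sing}=\{0\}$.
\end{corollary}

\begin{proof}
Let $\lambda$ be neither in $\omega(\Delta_0)$ nor a one-sided limit at one of the exceptional points. Then the level set $\omega^{-1}(\{\lambda\})$ has no accumulation points, so Condition~\ref{F} holds. The sets ${\sf N}^{(\pm)}$ are finite.
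\end{proof}

\subsection{Symbols of bounded variation}
For these symbols the three channels correspond to the Lebesgue decomposition of the measure $dw$. Let $(dw)^{(+)}$ and $(dw)^{(-)}$ denote its decreasing and increasing parts, so that $dw=(dw)^{(-)}-(dw)^{(+)}$ is the Jordan decomposition.

\begin{theorem}\label{BV}
Let $\omega$ be a real non-constant function of bounded variation. Then Theorem~\ref{main} applies, and the spectral measure of $Z_\pm$ has the same null sets as $(dw)^{(\pm)}$. Hence $\mathcal H^{(\pm)}_{\rm sing}=\{0\}$ if and only if $(dw)^{(\pm)}$ has no singular continuous part. In particular, if $\omega$ is absolutely continuous, then $W_\pm(T,\Om;\PP)$ maps $L^2(\Delta^{(\pm)})$ unitarily onto $\HH$.
\end{theorem}

\begin{proof}
The coarea formula \cite[Theorem~3.40]{AFP} states that $\1_{\{w>\lambda\}}$ has bounded variation for a.e.\ $\lambda$, and that
\[
dw=\int d\1_{\{w>\lambda\}}\,d\lambda,\qquad|dw|=\int|d\1_{\{w>\lambda\}}|\,d\lambda .
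\]
Thus Condition~\ref{F} holds. By Lemma~\ref{cross}, for every Borel set $B\subset\TT$,
\[
(dw)^{(+)}(B)=\int_{\gamma_1}^{\gamma_2}\#\big(B\cap\Sigma^{(+)}(\lambda)\big)\,d\lambda .
\]
By the same lemma, this vanishes if and only if $\int\mu_\lambda(B)\,d\lambda=0$, that is, $\1_B(Z)=0$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\omega$ be smooth except for one jump. Suppose that, for large $s$, we have $v_-(s)=0$ and $v_+(s)=s^{-\rho}$ with $\rho>0$. Then the ordinary wave operator of this jump exists if and only if $\rho>1$. If instead $v_+(s)=s^{-\rho}\sin s$, it exists if and only if $\rho>1/2$. In all these cases the thick channel and the range of the modified wave operator together exhaust $\HH$.
\end{example}

\begin{example}
Let $w$ increase from $0$ to $1$ on $[0,\pi]$ as a Cantor function, and decrease linearly back to $0$ on $[\pi,2\pi]$. The symbol is continuous and the spectrum of $T$ is simple. By Theorem~\ref{BV}, the operator $W_+(T,\Om;\PP)$ has range $\HH$. On the other hand, $W_-(T,\Om;\PP)=0$ and $\mathcal H^{(-)}_{\rm sing}=\HH$. So every state is singular in the past and thick in the future.
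\end{example}

Finally, we show that Condition~\ref{F} cannot simply be dropped from Theorem~\ref{main}(i). Let $\kappa$ be a continuous increasing concave function on $[0,\infty)$ with $\kappa(0)=0$. Denote by $C^\kappa$ the class of symbols satisfying $|w(x)-w(y)|\le C\kappa(|x-y|)$.

\begin{theorem}\label{sharp}
If $\kappa(\delta)=O(\delta)$ as $\delta\to0$, then $W_\pm(T,\Om;\PP)$ exist and have range $\HH$ for all real non-constant $\omega\in C^\kappa$. Otherwise there is a real $\omega\in C^\kappa$ for which neither of these wave operators exists.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{BV}. In the second case $\kappa(\delta)/\delta\to\infty$ by concavity. For $n\ge1$, let $p_n=2\pi/N_n$ and $\delta_n=2^{-n-3}p_n$. We take the integer $N_n$ so large that $\kappa(\delta_n)\le1$ and that the integer part $j_n$ of $\kappa(\delta_n)/(2p_n)$ satisfies $2^{-n-3}\ln j_n\ge n$. Put
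\[
g(x)=\sup_{n\ge1}\,\kappa(\delta_n)\max\big\{0,\,1-\delta_n^{-1}\dist(x,p_n\mathbb Z)\big\},\qquad
w(x)=g(x)-\dist(x,2\pi\mathbb Z).
\]
By concavity, each function under the supremum has modulus of continuity at most $\kappa$. Hence so does $g$, and $\omega\in C^\kappa$. The function $g$ is even, and $\mm(\{g>0\})\le\sum_n2^{-n-2}=1/4$. So the compact set $F=\{x\in[0,\pi]:g(x)=0\}$ has positive measure. On this set $w(x)=-x$.

Let $x\in F$ and $\lambda=w(x)$. If $0<y\le j_np_n$ and $\dist(x+y,p_n\mathbb Z)\le\delta_n/2$, then $g(x+y)\ge\kappa(\delta_n)/2\ge y$. Hence $w(x+y)\ge\lambda$, and ${\sf d}(y)\ge1$ in \eqref{eq:atom}. Each interval $((j-1)p_n,jp_n]$ with $1\le j\le j_n$ contains a set of such $y$ of measure $\delta_n$. Therefore
\[
\int_0^\pi{\sf d}(y)\frac{dy}y\ge\sum_{j=1}^{j_n}\frac{\delta_n}{jp_n}\ge n\qquad\text{for every }n,
\]
and $\mu_\lambda$ has no atom at $x$. Since $\omega$ is continuous, every $\mu_\lambda$ is carried by $\omega^{-1}(\{\lambda\})$, and this set meets $F$ in at most one point. So $\mu_\lambda(F)=0$ for all $\lambda$, that is, $\1_F(Z)=0$.

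The function $f=\1_F$ lies in the absolutely continuous subspace of $\Om$. Lemma~\ref{vel}, applied to the symbol $-\dist(x,2\pi\mathbb Z)$, shows that $(I-\PP)e^{-i\Om t}f\to0$ as $t\to+\infty$. If $f_+=W_+(T,\Om;\PP)f$ existed, we would have $\|e^{-iTt}f_+-e^{-i\Om t}f\|\to0$. By Theorem~\ref{pos}, the spectral measure of $Z$ at $f_+$ would then be $\1_F\,d\mm$. This contradicts $\1_F(Z)=0$.

Since $w$ is even, the antiunitary map $f(\z)\mapsto\ov{f(\bar\z)}$ commutes with $\PP$, $\Om$ and $T$, and it reverses time. So $W_-(T,\Om;\PP)$ does not exist either.
\end{proof}

For example, take $\kappa(\delta)=\delta\ln(1/\delta)$ for small $\delta$. The resulting symbol is H\"older continuous of every order less than $1$, and so it has finite $p$-variation for every $p>1$. Thus bounded variation in Theorem~\ref{BV} cannot be replaced by finite $p$-variation for any $p>1$.

\begin{thebibliography}{99}

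\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.

\bibitem{Bes} R.~V.~Bessonov, Szeg\H o condition and scattering for one-dimensional Dirac operators, \emph{Constr. Approx.} \textbf{51} (2020); arXiv:1803.11456.

\bibitem{CP} R.~W.~Carey and J.~D.~Pincus, Commutators, symbols and determining functions, \emph{J. Funct. Anal.} \textbf{19} (1975), 50--80.

\bibitem{CK} M.~Christ and A.~Kiselev, Scattering and wave operators for one-dimensional Schr\"odinger operators with slowly decaying nonsmooth potentials, \emph{Geom. Funct. Anal.} \textbf{12} (2002), 1174--1234.

\bibitem{CDM} R.~R.~Coifman, G.~David and Y.~Meyer, La solution des conjectures de Calder\'on, \emph{Adv. Math.} \textbf{48} (1983), 144--148.

\bibitem{Den} S.~A.~Denisov, On the existence of wave operators for some Dirac operators with square summable potential, \emph{Geom. Funct. Anal.} \textbf{14} (2004), 529--534.

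\bibitem{DY} S.~A.~Denisov and G.~Young, Wave operators for Jacobi matrices, arXiv:2604.18442.

\bibitem{DG} J.~Derezi\'nski and C.~G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.

\bibitem{Ism} R.~S.~Ismagilov, The spectrum of Toeplitz matrices, \emph{Soviet Math. Dokl.} \textbf{4} (1963), 462--465.

\bibitem{IK} H.~Isozaki and H.~Kitada, Modified wave operators with time-independent modifiers, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{32} (1985), 77--104.

\bibitem{PY} A.~Pushnitski and D.~Yafaev, Spectral and scattering theory of self-adjoint Hankel operators with piecewise continuous symbols, \emph{J. Operator Theory} \textbf{74} (2015), 417--455.

\bibitem{Ros1} M.~Rosenblum, The absolute continuity of Toeplitz's matrices, \emph{Pacific J. Math.} \textbf{10} (1960), 987--996.

\bibitem{Ros3} M.~Rosenblum, A concrete spectral theory for self-adjoint Toeplitz operators, \emph{Amer. J. Math.} \textbf{87} (1965), 709--718.

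\bibitem{Saks} S.~Saks, \emph{Theory of the Integral}, 2nd ed., Warsaw, 1937.

\bibitem{SY0} A.~V.~Sobolev and D.~Yafaev, On spectral analysis of self-adjoint Toeplitz operators, arXiv:1906.07075.

\bibitem{SY} A.~V.~Sobolev and D.~Yafaev, Multichannel scattering theory for Toeplitz operators with piecewise continuous symbols, \emph{Anal. PDE} \textbf{15} (2022), 1457--1486; arXiv:1906.09415.

\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton Univ. Press, 1970.

\bibitem{Xia} D.~Xia, \emph{Spectral Theory of Hyponormal Operators}, Birkh\"auser, 1983.

\bibitem{Yaf} D.~R.~Yafaev, \emph{Mathematical Scattering Theory: General Theory}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
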